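\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,parskip}
\newcommand{\La}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oD}{\bar{\mathcal{D}}}
\newcommand{\p}{\partial}
\newcommand{\bt}{\bar\theta}
\newcommand{\hc}{\hat c}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\LARGE\bf Heterotic Galileons with Second-Order Equations\\[4pt] in $N=1$ Superspace and Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
\noindent The three-brane of heterotic $M$-theory carries five DBI Galileon interactions. Deen and Ovrut extended a derivative expansion of the first four to $N=1$ supergravity, but the resulting equations are of higher than second order and the auxiliary fields are removed only approximately. We give two constructions that avoid both problems. In flat superspace we show that, once the brane modulus is massive, every quintic generalized Galileon has a regular extension with a supersymmetric vacuum, an algebraic auxiliary field and second-order bosonic equations. For the pure Galileon this action is polynomial. In supergravity we give a nonsingular off-shell action, built from one unconstrained chiral superfield, that contains all five heterotic interactions exactly on a branch with spontaneously broken supersymmetry. Finally, we exhibit bouncing solutions of this theory. In a finite interval around the bounce no mode, including the gravitino, is a ghost, is gradient-unstable or is superluminal.

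\section{Introduction}

A spatially flat universe can pass smoothly from contraction to expansion only by violating the null energy condition (NEC). Galileon fields \cite{NRT} can do this without instabilities \cite{CNT,ESV,HJKM}, and they arise geometrically as the positions of probe branes \cite{dRT,GHT}. Deen and Ovrut \cite{DO} observed that heterotic $M$-theory supplies such a brane together with a realistic observable sector. They expanded four of the five possible brane Lagrangians to sixth order in derivatives and first order in the brane position. They then extended these ``heterotic Galileons'' to flat superspace and, in a low-curvature limit, to supergravity.

For use in cosmology, one would like such a theory 1) to include the fifth Lagrangian, 2) to have auxiliary fields that can be eliminated exactly, 3) to have second-order equations for all bosons, 4) to come from a nonsingular superspace action and 5) to violate the NEC with every mode healthy. The action of \cite{DO} meets requirement 4). It does not meet 1), 2) or 3), and NEC violation was left there as an expectation.

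These requirements are hard to combine when the vacuum is supersymmetric. The cubic Galileon of \cite{KhLO}, which is the one used in \cite{DO}, has third-order equations. Koehn, Lehners and Ovrut proved that no term cubic in a chiral superfield does better when $F=0$ \cite{ghost}. Farakos, Germani and Kehagias found a second-order quartic Galileon \cite{FGK}. Both papers left the quintic open. Elvang, Hadjiantonis, Jones and Paranjape then excluded a massless supersymmetric quintic with Galileon symmetry for the complex scalar \cite{EHJP}. They found evidence for other quintic theories, but did not determine the order of their equations.

More is known when supersymmetry is broken. Any scalar Lagrangian can be supersymmetrized if one divides by derivatives or auxiliary fields \cite{KLO,FKR}, or uses constrained superfields \cite{DGS}. In the latter way Yamada and Yokoyama embedded the Horndeski theory in nonlinearly realized supergravity \cite{YY}, the closest predecessor of our Section 5. These methods give up requirement 4) or linear supersymmetry.

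Sections 2 and 3 describe the bosonic brane. In Section 4 we solve the quintic problem for a massive field. The idea is to place the Galileon in the \emph{superpotential}. Eliminating $F$ then gives a second-order cross term with the mass, together with a dangerous square. The main step is to show that this square is, by itself, the bosonic part of a $D$-term, and can therefore be cancelled. To our knowledge this is the first quintic Galileon with a supersymmetric vacuum and second-order bosonic equations. This construction is in rigid supersymmetry and does not cover the whole brane action.

In Section 5 we treat the whole action, in supergravity, with supersymmetry spontaneously broken as it is in \cite{DO}. We use the four-fermion operator of \cite{KLO} and a branch with $F\neq0$, of the kind studied in \cite{branch,NS}. The new ingredients are a polynomial weight, which removes the singular denominators without changing the equations on that branch, and exact control of the gravitino terms. The result satisfies 1)--4) to all orders in derivatives, in the brane position and in $1/M_P$. In Section 6 we establish 5). Supergravity bounces were constructed earlier from a ghost condensate and a Galileon \cite{superbounce}. Here the bounce is driven by the heterotic brane, and the gravitino is included in the stability analysis.

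\section{Heterotic $M$-Theory}

Five-dimensional heterotic $M$-theory \cite{LOSW} has two orbifold planes and may contain three-branes between them. Following \cite{DO}, we treat one such brane as a probe in the metric \cite{OS}
\be
ds^2=f(z)^2g_{\mu\nu}(x)\,dx^\mu dx^\nu+dz^2,\qquad f(z)=(1-2\alpha z)^{1/6}.
\label{bulk}
\ee
The observable plane is at $z=0$ and $\alpha$ is the mass scale of the bulk curvature. We take \eqref{bulk} as the definition of the model, with $g_{\mu\nu}$ dynamical, and do not expand in $\alpha z$. It is useful to define
\be
k=-\frac{f'}{f}=\frac{\alpha}{3(1-2\alpha z)},\qquad k'=6k^2,\qquad \int^z f^4=-\frac{f^4}{10k}.
\ee

\section{Heterotic Bosonic Brane Action}

A brane at $z=\pi(x)$ has induced metric $\bar g_{\mu\nu}=f^2g_{\mu\nu}+\p_\mu\pi\p_\nu\pi$ and extrinsic curvature $K_{\mu\nu}$. Its Lagrangian is $\sum_{i=1}^5c_i\La_i$, where \cite{dRT,GHT}
\begin{gather}
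\La_1=\sqrt{-g}\int^\pi f^4,\qquad \La_2=-\sqrt{-\bar g},\qquad \La_3=\sqrt{-\bar g}\,K,\qquad \La_4=-\sqrt{-\bar g}\,\bar R,\nonumber\\
\La_5=\tfrac32\sqrt{-\bar g}\left(-\tfrac13K^3+KK_{\mu\nu}^2-\tfrac23K_{\mu\nu}^3-2\bar G_{\mu\nu}K^{\mu\nu}\right).
\label{brane}
\end{gather}
The tensor $K_{\mu\nu}$ is affine in $\nabla\nabla\pi$. By the Gauss equation, the curvature of $\bar g$ is the projected bulk curvature plus a quadratic in $K_{\mu\nu}$. Hence every term in \eqref{brane} is a smooth function of $\pi$ and $\p\pi$ times one of
\be
(\nabla\nabla\pi)^n\quad(n\le3),\qquad R_{\mu\nu\rho\sigma},\qquad R_{\mu\nu\rho\sigma}\nabla\nabla\pi .
\label{types}
\ee

The equations for both $\pi$ and $g_{\mu\nu}$ are of second order, by the argument of \cite{dRT}. The variations of $\La_2$ and $\La_4$ are $\bar g^{\mu\nu}$ and $\bar G^{\mu\nu}$ contracted with $\delta\bar g_{\mu\nu}$. This is $f^2\delta g_{\mu\nu}$ for a change of $g$, and is proportional to $K_{\mu\nu}$ for a normal displacement of the brane.

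The terms $\La_3$ and $\La_5$ are the boundary terms of the Einstein and Gauss--Bonnet actions of the region $z<\pi(x)$ \cite{Myers}. The variation of bulk plus boundary involves only the bulk Lovelock tensor and a polynomial in $K_{\mu\nu}$ and the curvature of $\bar g$. The same holds for a displacement, which is equivalent to a diffeomorphism of the bulk metric. After integration over $z$, each bulk action is a sum of Lovelock terms of $g$ with $\pi$-dependent coefficients, and has second-order equations by itself. Subtracting it proves the claim. Thus \eqref{brane} is a Horndeski theory \cite{Horndeski}.

\section{Supersymmetric Quintic Galileons}

We now set $g_{\mu\nu}=\eta_{\mu\nu}$ and use the conventions of \cite{WB}. Let $\phi$ be the displacement of the brane from a minimum of its potential, and consider
\be
\La=-\tfrac12Z(\phi)(\p\phi)^2-V(\phi)+h\big(\phi,(\p\phi)^2\big)\det(\p_\mu\p^\nu\phi).
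\label{target}
\ee
The functions $Z$, $V$ and $h$ are real analytic near the origin, with $Z(0)>0$, $V(0)=V'(0)=0$ and $V''(0)>0$. The choice $h=g_5\phi$ is the quintic Galileon.

We embed $\phi$ in a chiral superfield $\Phi=(A,\lambda,F)$ with $A=(\phi+i\chi)/\sqrt2$, and write
\be
p_\mu=\p_\mu A,\qquad X=p^2,\qquad \Pi_\mu{}^\nu=\p_\mu\p^\nu A .
\ee
The cofactor matrix $C$ of $\Pi$ obeys $\p_\mu C^{\mu\nu}=0$ and $C\Pi=\det\Pi$. Therefore, for any $G(A,X)$,
\be
\p_\mu\big(G\,C^{\mu\nu}p_\nu\big)=G_A\;p\!\cdot\!C\!\cdot\!p+(4G+2XG_X)\det\Pi .
\label{ibp}
\ee
The quintic generalized Galileons of \cite{DGSZ} are arbitrary functions times $p\cdot C\cdot p$, and $\La_5$ contains a term of this kind. By \eqref{ibp}, they are all included in \eqref{target}.

\subsection{The Superpotential}

Spacetime derivatives of $\Phi$ are chiral, so we may take
\be
W=W_0(\Phi)+U\big(\Phi,(\p\Phi)^2\big)\det(\p_\mu\p^\nu\Phi),
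\label{W}
\ee
where $W_0$ and $U$ have real Taylor coefficients. Up to a total derivative, the bosonic part of $W|_{\theta\theta}$ is $F(W_0'+E)$, where $E$ is the Euler--Lagrange derivative of $U\det\Pi$:
\be
E=U_A\det\Pi-\p_\mu\big(2U_Xp^\mu\det\Pi\big)+\p_\mu\p_\nu\big(UC^{\mu\nu}\big).
\ee
Since $\p_\nu(UC^{\mu\nu})=U_AC^{\mu\nu}p_\nu+2U_Xp^\mu\det\Pi$, equation \eqref{ibp} gives
\be
E=(5U_A+2XU_{AX})\det\Pi+U_{AA}\;p\!\cdot\!C\!\cdot\!p .
\label{E}
\ee
Eliminating $F$ at this stage would produce $|E|^2$, which has fourth-order equations. We now show that this term can be cancelled.

\subsection{The Squared Jacobian}

Take four chiral superfields $Y_i$, $i=0,\dots,3$, with auxiliary fields $F_i$. Let $J[Y]=\det(\p^aY_i)$ and define the fermion bilinear
\be
S_{ab}[Y]=\tfrac1{16}\,\delta^{ijkl}_{acmn}\,\big(DY_i\,\sigma_b{}^{c}\,DY_j\big)\,\p^mY_k\,\p^nY_l ,
\label{S}
\ee
where $\delta^{ijkl}_{acmn}$ is the determinant of Kronecker symbols. With the fermions set to zero, the leading term of $D_\alpha Y_i$ is $2(\theta F_i+i\sigma^e\bt\,\p_eY_i)_\alpha$.

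Suppose first that $J\neq0$, and define $j_e$ by $F_i=j_e\p^eY_i$. Then
\be
DY_i=2\,\p^eY_i\,\xi_e,\qquad \xi_e=j_e\theta+i\sigma_e\bt .
\ee
The four gradients in \eqref{S} combine into $J\,\delta^{efmn}_{acmn}=2J\,\delta^{ef}_{ac}$. The bilinear $\xi_e\sigma_{bc}\xi_f$ is antisymmetric in $e$ and $f$. To second order in $\theta$ and $\bt$, this gives
\be
S_{ab}=J\,\xi_a\sigma_{bc}\xi^c .
\ee
We now use
\begin{gather}
\theta\sigma_{bc}\theta=0,\qquad \sigma_{bc}\sigma^c=-\tfrac32\sigma_b,\qquad (\sigma_a\bt)(\sigma_b\bt)=\eta_{ab}\,\bt\bt,\nonumber\\
\sigma_{bc}\sigma_a=\tfrac12(\eta_{ab}\sigma_c-\eta_{ac}\sigma_b)+(\text{totally antisymmetric in }a,b,c).
\end{gather}
The first line gives
\be
\xi_a\sigma_{bc}\xi^c=\tfrac32\eta_{ab}\,\bt\bt-i\theta\big(\tfrac32j_a\sigma_b+j^c\sigma_{bc}\sigma_a\big)\bt .
\ee
Writing $\mathcal J_a=Jj_a$ and using the second line, the symmetric part and the trace are
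\begin{align}
S_{(ab)}&=\tfrac32J\,\eta_{ab}\,\bt\bt-i\theta\big(\mathcal J_{(a}\sigma_{b)}+\tfrac12\eta_{ab}\,\mathcal J\!\cdot\!\sigma\big)\bt,\nonumber\\
S\equiv S^a{}_a&=6J\,\bt\bt-3i\,\theta(\mathcal J\!\cdot\!\sigma)\bt .
\label{Sexp}
\end{align}
By Cramer's rule $\mathcal J_a$ is a polynomial, so \eqref{Sexp} also holds where $J=0$.

A product of two such bilinears starts at order $\theta\theta\bt\bt$, so its highest component is determined by \eqref{Sexp}. We have $(\theta\sigma^a\bt)(\theta\sigma^b\bt)=-\frac12\eta^{ab}\theta\theta\bt\bt$. The tensor $\mathcal J_{(a}\delta_{b)}^d+\frac12\eta_{ab}\mathcal J^d$, contracted with its conjugate, is $(\frac52+1+1)\,\mathcal J\cdot\mathcal J^*$. Hence
\be
SS^\dagger\Big|_{\theta\theta\bt\bt}=36|J|^2-\tfrac92\,\mathcal J\!\cdot\!\mathcal J^*,\qquad
S_{(ab)}S^{(ab)\dagger}\Big|_{\theta\theta\bt\bt}=9|J|^2-\tfrac94\,\mathcal J\!\cdot\!\mathcal J^* .
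\ee
The auxiliary fields enter only through $\mathcal J$, and they cancel in the combination
\be
\big(SS^\dagger-2S_{(ab)}S^{(ab)\dagger}\big)\Big|_{\theta\theta\bt\bt}=18\,|J|^2 .
\label{key}
\ee

Now $\det\Pi=J[\p\Phi]$ and $p\cdot C\cdot p=\sum_\nu p_\nu J[Y^{(\nu)}]$, where $Y^{(\nu)}$ is the list $\p_i\Phi$ with its $\nu$-th entry replaced by $\Phi$. Guided by \eqref{E}, we define the Lorentz tensor superfield
\be
\mathbf S_{ab}=(5U_A+2XU_{AX})\,S_{ab}[\p\Phi]+U_{AA}\sum_\nu\p_\nu\Phi\;S_{ab}[Y^{(\nu)}],
\label{bigS}
\ee
with $A$ replaced by $\Phi$ in the coefficients. Equation \eqref{Sexp} is linear in $(J,\mathcal J)$, so $\mathbf S_{ab}$ has the same form with $J$ replaced by $E$. It follows that \eqref{key} holds for $\mathbf S_{ab}$ with right-hand side $18|E|^2$. Multiplying by any other superfield simply multiplies this result by the lowest component of that superfield.

\subsection{Elimination of the $F$-field}

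Let $\mathcal K(\Phi,\Phi^\dagger)$ be a K\"ahler potential with metric $Z=\mathcal K_{AA^*}$, and consider
\be
\La^{\rm SUSY}=\left[\mathcal K+\frac{\mathbf S\mathbf S^\dagger-2\mathbf S_{(ab)}\mathbf S^{(ab)\dagger}}{18\,\mathcal K_{\Phi\Phi^\dagger}}\right]_{\theta\theta\bt\bt}+\Big(W\big|_{\theta\theta}+{\rm h.c.}\Big).
\label{Lsusy}
\ee
Its bosonic part is
\begin{align}
&-Z\,\p A\!\cdot\!\p A^*+Z|F|^2+\big(F(W_0'+E)+{\rm c.c.}\big)+\frac{|E|^2}{Z}\nonumber\\
&\qquad=-Z\,\p A\!\cdot\!\p A^*-\frac{|W_0'|^2}{Z}-\big(vE+{\rm c.c.}\big)+Z\left|F^*+\frac{W_0'+E}{Z}\right|^2,
\label{Lbos}
\end{align}
where $v(A,A^*)=W_0'^*/Z$. The field $F$ carries no derivatives, and its equation sets the last term to zero.

It remains to check the term $vE$. Since $E$ is an Euler--Lagrange expression, its linearization $E'$ is self-adjoint. The variation of $\int vE$ is therefore
\be
\int\big(E\,\delta v+\delta A\;E'[v]\big).
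\ee
By \eqref{E}, $E'$ is a second-order operator whose coefficients contain at most second derivatives, and $v$ contains no derivatives. The equations for both $\phi$ and $\chi$ are thus of second order.

\subsection{Matching the Bosonic Theory}

Choose $\mathcal K_{AA^*}=Z\big((A+A^*)/\sqrt2\big)$, and $W_0'=\sqrt{ZV}$ on the real axis. The square root is analytic because $V$ has a double zero. The Lagrangian \eqref{Lbos} is even in $\chi$, so $\chi=0$ is a consistent truncation. It reproduces \eqref{target} provided that, for real $A$,
\be
vE\simeq\hat h\det\Pi,\qquad \hat h(A,X)=-2h(\sqrt2A,2X),
\ee
where $\simeq$ denotes equality up to a total derivative.

Expand $\hat h=\sum_s\hat h_s(A)X^s$ and $U_A=\sum_st_s(A)X^s$. Equations \eqref{E} and \eqref{ibp} give
\be
vE\simeq\sum_sX^s\Big((5+2s)\,vt_s-(4+2s)\int^Avt_s'\Big)\det\Pi .
\ee
A constant times $X^s\det\Pi$ is a total derivative, by \eqref{E}. The condition is therefore $vt_s'+(5+2s)v't_s=\hat h_s'$. Since $v$ has a simple zero at the vacuum, it can replace $A$ as a coordinate there. The regular solution is then
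\be
U_A=\int_0^1d\tau\,\tau^4\,(\p_v\hat h)(\tau v,\tau^2X),
\ee
which is analytic at the origin.

We conclude that {\it every theory \eqref{target} is a consistent truncation of the off-shell $N=1$ theory \eqref{Lsusy}. This theory is analytic at the supersymmetric vacuum $A=F=0$, its auxiliary field is algebraic, and its full bosonic equations are of second order.} For $Z=1$, $V=\frac12m^2\phi^2$ and polynomial $h$, the superspace action is a polynomial. The pure quintic case is written out in Appendix A. There is no conflict with \cite{EHJP}, because $U$ is proportional to $1/m$ and the superspace action has no massless limit.

The quartic Galileon of \cite{FGK} can be added to \eqref{Lsusy}, since its bosonic part is independent of $F$ and has second-order equations. A cubic term can then be generated by the Galileon duality $x\to x+\varepsilon\,\p\phi$, $\phi\to\phi+\frac12\varepsilon(\p\phi)^2$, with the other component fields carried along as scalars \cite{duality}. This map is local and invertible near the vacuum. In this way all values of the three Galileon couplings are reached. The price is that the mass term is replaced by its dual, and that for $\chi\ne0$ the equations are only equivalent to second-order ones.

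Two limitations should be noted. As in \cite{ghost}, the second-order criterion has been applied to the bosons only. On nontrivial backgrounds, \eqref{W} gives the fermion a two-derivative term. Also, we have not been able to include the remaining terms of \eqref{brane}, such as $(\p\pi)^4$, while keeping the vacuum supersymmetric. Neither limitation applies to the next construction, in which supersymmetry is broken.

\section{Extension of Heterotic Galileons to $N=1$ Supergravity}

We use old minimal supergravity \cite{WB}, with fields $e_\mu{}^a$, $\psi_\mu$, $M$ and $b_a$. The scalar of $\Phi$ is now $A=(\alpha\pi+i\chi)/\sqrt2$. For a real superfield $\mathcal U$, let
\be
[\mathcal U]_D=-\tfrac18\int d^2\Theta\,2\mathcal E\,(\oD^2-8\mathbf R)\,\mathcal U+{\rm h.c.},
\ee
where $\mathbf R$ is the chiral curvature superfield. We denote by $eL_0$ the standard off-shell two-derivative Lagrangian for any K\"ahler potential and superpotential, for example those of \cite{DO}. It is integrated by parts so that no auxiliary field is differentiated.

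\subsection{The Four-Fermion Term}

Under local supersymmetry, $\delta\lambda\propto F\epsilon+i\sigma^a\bar\epsilon\,\p_aA$ up to fermionic terms. Together with its conjugate, this is a $4\times4$ linear map of $(\epsilon,\bar\epsilon)$ with determinant
\be
\Delta=|F|^4-2y|F|^2+|X|^2,\qquad y=\p A\cdot\p A^*,\qquad X=(\p A)^2 .
\ee
Wherever $\Delta\ne0$ we can impose the algebraic gauge $\lambda=0$. No equation is lost by doing so in the action. The Noether identity of local supersymmetry expresses the $\lambda$ equation, multiplied by this invertible matrix, in terms of the other equations.

Let $\Omega=\frac1{16}\D\Phi\D\Phi\,\oD\Phi^\dagger\oD\Phi^\dagger$ be the operator of \cite{KLO}. In this gauge, for any real scalar superfield $T$,
\be
[\Omega T]_D=e\,\Delta\,T\big| .
\label{proj}
\ee
This is exact in the gravitino. The component formula for $[\;]_D$ contains at most four spinor derivatives, and a term survives at $\lambda=0$ only if each of the four fermionic factors of $\Omega$ receives one. The resulting determinant is $\Delta$.

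\subsection{Superfields for the Component Fields}

To use \eqref{proj} we need superfields with prescribed lowest components. The fields $A$, $\p_aA$, $F$, $M$ and $b_a$ are the lowest components of $\Phi$, $\D_a\Phi$, $-\frac14\D^2\Phi$, $-6\mathbf R$ and $-3G_a$. Let $\mathbf\Delta$ be $\Delta$ with these replacements. The usual superfields for second derivatives and curvature contain unwanted gravitino terms, which we now remove.

Let $I$ and $J$ run over the four spinor directions, and let $\Lambda_J=(\D\Phi,\oD\Phi^\dagger)$. The matrix $\D_I\Lambda_J$ has determinant proportional to $\mathbf\Delta$. We can therefore define a superfield $\Psi_a^I$, with a simple pole in $\mathbf\Delta$, by
\be
\D_a\Lambda_J+\tfrac12\Psi_a^I\,\D_I\Lambda_J=0 .
\label{Psi}
\ee
Every superfield $\mathcal U$ with Lorentz indices satisfies \cite{WB}
\be
\big(\nabla_a+\Gamma_a(\psi)\big)\big(\mathcal U|\big)=\big(\D_a\mathcal U+\tfrac12\psi_a^I\,\D_I\mathcal U\big)\big| ,
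\label{comp}
\ee
where $\nabla$ is torsion-free and the contorsion $\Gamma$ is bilinear in $\psi$. For $\mathcal U=\Lambda_J$, the left side vanishes in our gauge. Comparison with \eqref{Psi} gives $\Psi_a|=\psi_a$. It follows that the operator
\be
\hat\nabla_a=\D_a+\tfrac12\Psi_a^I\,\D_I-\Gamma_a(\Psi)
\ee
obeys $(\hat\nabla_a\mathcal U)|=\nabla_a(\mathcal U|)$ exactly. It raises the order of a pole in $\mathbf\Delta$ by at most two.

The curvature of $\nabla+\Gamma$ is the superspace curvature contracted with $(\delta_a^b,\frac12\psi_a^I)$ on each form index. Replacing $\psi$ by $\Psi$, and subtracting the $\hat\nabla\Gamma$ and $\Gamma\Gamma$ terms, gives a superfield whose lowest component is the ordinary Riemann tensor. The pole orders are thus bounded as follows:
\be
\psi_a:\ 1,\qquad \nabla_a\nabla_bA:\ 2,\qquad \nabla_a\psi_b:\ 3,\qquad R_{abcd}:\ 4 .
\label{weights}
\ee

Call a real scalar $L$ \emph{admissible} if it is smooth in $A$, $\p A$, $F$, $M$ and $b$, and polynomial in the quantities \eqref{weights} with total weight at most six. Making the above replacements gives a superfield $\hat L$ with $\hat L|=L$, and $\mathbf\Delta^6\hat L$ has no pole. By \eqref{types}, the brane Lagrangian is admissible, as is any Horndeski Lagrangian with smooth coefficient functions. So is $L_0$ at $\lambda=0$, whose terms have weight at most four.

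\subsection{The Action}

The physical Lagrangian that we wish to obtain is
\be
eL_{\rm phys}=\tfrac12M_P^2\,eR+\sum_{i=1}^5c_i\La_i-\tfrac12Z_\chi\sqrt{-\bar g}\,\big(\bar g^{\mu\nu}\p_\mu\chi\p_\nu\chi+m_\chi^2\chi^2\big)+\La_{3/2},
\label{Lphys}
\ee
with constants $Z_\chi>0$ and $m_\chi$. Here $\La_{3/2}$ is the Rarita--Schwinger Lagrangian with constant mass $m_{3/2}>0$ in the metric
\be
\tilde g_{\mu\nu}=e^{-2\kappa\pi}g_{\mu\nu}.
\label{gtilde}
\ee
The constant $\kappa$ will be chosen in Section 6. The $\chi$ term contains only first derivatives. Hence, by Section 3, \eqref{Lphys} gives second-order equations for $g_{\mu\nu}$, $\pi$ and $\chi$, and a first-order equation for $\psi_\mu$.

Choose constants $\mu>0$ and $\nu\neq0$, and define
\begin{gather}
x=\frac{\Delta}{\mu^4+|X|^2},\qquad w(x)=1-(1-x^7)^3,\nonumber\\
L_T=L_{\rm phys}+\nu\Big((x-1)^2+\frac{({\rm Im}F)^2}{\mu^2}\Big)-\tfrac13M_P^2\big(|M|^2-b^ab_a\big).
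\end{gather}
The function $L_T$ is admissible. Our supergravity Lagrangian is
\be
\La^{\rm SUGRA}=eL_0+\left[\Omega\,\frac{w(\hat x)}{\mathbf\Delta}\,\big(\hat L_T-\hat L_0\big)\right]_D .
\label{sugra}
\ee
Since $w$ is divisible by $x^7$, every pole in $\mathbf\Delta$ cancels. The only new denominator is $\mu^4+|X|^2$, which never vanishes. Thus \eqref{sugra} is an ordinary off-shell invariant of one unconstrained chiral superfield. It is as regular as the bosonic brane action for every value of $F$, including zero.

\subsection{Elimination of the Auxiliary Fields}

By \eqref{proj}, the complete Lagrangian in the gauge $\lambda=0$ is
\be
e^{-1}\La^{\rm SUGRA}=L_T+(1-x^7)^3\,(L_0-L_T).
\label{unitary}
\ee
No auxiliary field is differentiated. Let $q=(x-1,\,{\rm Im}F,\,M,\,b_a)$. The equation $x=1$ reads $|F|^4-2y|F|^2=\mu^4$. Hence $q=0$ is solved, for every configuration of the other fields, by
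\be
F=\Big(y+\sqrt{y^2+\mu^4}\Big)^{1/2},\qquad M=b_a=0 .
\label{branch}
\ee
On this solution $\Delta=\mu^4+|X|^2>0$, so the gauge choice is always valid. Moreover,
\be
\frac{\p x}{\p\,{\rm Re}F}=\frac{4F\sqrt{y^2+\mu^4}}{\mu^4+|X|^2}\ne0,
\ee
so the $q$ are good coordinates for the auxiliary fields near \eqref{branch}. In these coordinates, \eqref{unitary} equals $L_{\rm phys}$ plus a nondegenerate quadratic form in $q$, plus terms of order $q^3$.

It follows that \eqref{branch} solves the auxiliary equations and is an isolated root of them. A smooth solution that lies on this branch at one point therefore lies on it everywhere, since the set of such points is both open and closed. When $q$ vanishes identically, terms of order $q^2$ do not contribute to any other equation.

We conclude that {\it for all $c_1,\dots,c_5$, the nonsingular action \eqref{sugra} has an isolated branch on which the auxiliary fields are given exactly by \eqref{branch} and the dynamics, fermions included, is that of \eqref{Lphys}.} The same proof applies to any Horndeski theory with smooth coefficient functions.

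Since $F\neq0$, the theorem of \cite{ghost} does not apply. On this branch the theory is classically of the same type as the nonlinear realizations of \cite{DGS,YY}. What has been gained is a regular, linearly realized parent action and a gravitino sector that can be prescribed exactly. We make no claim about the other branches, and we have not derived the $D$-term in \eqref{sugra} from $M$-theory.

\section{Bouncing Cosmologies}

\subsection{The Background}

Set $c_5=0$, $\chi=0$ and $\psi_\mu=0$, and take $ds^2=-N^2dt^2+a^2d\vec x^{\,2}$. In this section we write
\be
v=\frac{\dot\pi}{fN}=\tanh\beta,\qquad \gamma=\cosh\beta,\qquad s=\sinh\beta,\qquad H=\frac{\dot a}{Na},
\ee
and $(\hc_1,\hc_2,\hc_3,\hc_4)=(c_1/10k,\;c_2,\;kc_3,\;k^2c_4)$. The induced metric has scale factor $fa$ and lapse $fN/\gamma$. The principal curvatures are $\gamma(vH/f-k)$, three times, and $\gamma\dot\beta/(fN)-\gamma k$. After integration by parts the brane Lagrangian is $Na^3\ell$, with
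\be
\frac{\ell}{f^4}=-\hc_1-\frac{c_2}{\gamma}+c_3\Big(-4k+3k\beta v+3(v-\beta)\frac Hf\Big)+6c_4\gamma\Big(\frac Hf-kv\Big)^2 .
\ee
Varying $N$ and $a$, and then setting $N=1$, gives
\be
3M_P^2H^2=\rho,\qquad 2M_P^2\dot H=-(\rho+p),
\ee
where $\rho=v\ell_v+H\ell_H-\ell$ and $p=\ell-H\ell_H-\frac13\frac{d}{dt}\ell_H$. For $v\neq0$, the $\pi$ equation is equivalent to $\dot\rho=-3H(\rho+p)$. Explicitly,
\begin{gather}
\rho=f^4\big(\hc_1+\hc_2\gamma+\hc_3(3\gamma^2+1)+6\hc_4\gamma s^2\big)-6HB+6c_4f^2\gamma^3H^2,\nonumber\\
B=f^3\gamma^2v\big(\tfrac12c_3v^2+2c_4k\gamma\big).
\label{rho}
\end{gather}

Choose initial data at any brane position, with $H=0$, $\rho=0$ and $s\ne0$. These data do not depend on $M_P$. At this instant $\p_\beta\rho=f^4sZ_t$ and $\p_\pi\rho=6kf^4(\gamma Z_t+2\hc_3-12\hc_4\gamma)$, where
\be
Z_t=\hc_2+6\hc_3\gamma+6\hc_4(3\gamma^2-1).
\ee
The evolution equations are linear in $\dot\beta$ and $M_P^2\dot H$, with coefficients that are smooth in $M_P^{-2}$. If $Z_t\ne0$, they can be solved for these derivatives when $M_P$ is large, and a local solution exists. At the initial instant, up to corrections of order $M_P^{-2}$,
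\be
\zeta\equiv\frac{\gamma\dot\beta}{fk}=-6\Big(\gamma+\frac{2\hc_3-12\hc_4\gamma}{Z_t}\Big),
\ee
and $\rho+p=f^4s^2\mathcal N/\gamma$, with
\be
\mathcal N=\hc_2+3\hc_3\Big(\gamma+\frac1\gamma\Big)+6\hc_4(\gamma^2+3)+\zeta\Big(\frac{\hc_3}{\gamma^2}+\frac{4\hc_4\gamma}{s^2}\Big).
\ee
If $\mathcal N<0$, the NEC is violated and $H$ changes sign from negative to positive.

\subsection{Physical Requirements}

The field $\chi$ is not a ghost and has speed $1/\gamma$. The kinetic and gradient coefficients of tensor modes are read off from the two Einstein--Hilbert terms:
\be
\mathcal G_T=M_P^2-2c_4f^2\gamma,\qquad \mathcal F_T=M_P^2-2c_4f^2/\gamma .
\ee
These modes are stable and not superluminal if $c_4\le0$.

For the scalar mode of any Horndeski theory, the corresponding coefficients are \cite{KYY}
\be
\mathcal G_S=\frac{\Sigma}{\Theta^2}\mathcal G_T^2+3\mathcal G_T,\qquad
\mathcal F_S=\frac1a\frac{d}{dt}\Big(\frac{a\mathcal G_T^2}{\Theta}\Big)-\mathcal F_T .
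\ee
Here $\Theta=-\frac16\p_H\mathcal C$ and $\Sigma=\frac12(v\p_v+H\p_H)\mathcal C$, with $\mathcal C=\rho-3M_P^2H^2$. At the bounce, $\Theta=B$ and $\Sigma=\frac12f^4\gamma s^2Z_t$. If $B\ne0$, then as $M_P\to\infty$,
\be
\frac{\Theta^2\mathcal G_S}{\mathcal G_T^2}\to\Sigma,\qquad
\frac{\Theta^2\mathcal F_S}{\mathcal G_T^2}\to-\dot\Theta\to\tfrac12(\rho+p)-\dot B .
\ee
Differentiating $B$ in \eqref{rho} gives
\be
\dot B=\frac{f^4}{\gamma}\Big[\frac{\hc_3}{2}\Big(-\frac{3s^4}{\gamma}+\zeta\Big(3s^2-\frac{s^4}{\gamma^2}\Big)\Big)+2\hc_4\big(3\gamma^2s^2+\zeta\gamma(\gamma^2+2s^2)\big)\Big].
\ee
Hence $\frac12(\rho+p)-\dot B=f^4s^2Z_s/2\gamma$, where
\be
Z_s=Z_t-24\hc_4s^2-2\zeta(\hc_3+6\hc_4\gamma).
\ee
The squared scalar sound speed tends to $c_s^2=Z_s/(\gamma^2Z_t)$.

We turn to the gravitino. On any flat FLRW metric, a Rarita--Schwinger field of positive mass has a positive inner product and luminal helicity-$\frac32$ modes. Its helicity-$\frac12$ modes have squared speed \cite{KKLV,SU}
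\be
c_{1/2}^2=\frac{(\tilde p-3m_{3/2}^2)^2+4\dot m_{3/2}^2}{(\tilde\rho+3m_{3/2}^2)^2},
\label{chalf}
\ee
where $\tilde\rho$ and $\tilde p$ are the time and space components of the Einstein tensor of that metric, and the dot refers to its proper time. If the gravitino couples to $g_{\mu\nu}$, then $\tilde\rho+\tilde p=-2\dot H<0$ at a bounce. It follows that $c_{1/2}>1$ for \emph{every} mass function. Related causality problems in nonlinear supergravity are discussed in \cite{BCD}.

This is the reason for introducing \eqref{gtilde}. That metric has the same light cones as $g_{\mu\nu}$, but for it
\be
\tilde\rho+\tilde p=2e^{2\kappa\pi}\big(-\dot H+\kappa(\ddot\pi-H\dot\pi)+\kappa^2\dot\pi^2\big).
\ee
On any compact time interval with $\dot\pi\ne0$, this is positive for large enough $\kappa$. Having fixed $\kappa$, choose the constant mass so that $6m_{3/2}^2>\tilde p-\tilde\rho$ on the interval. Then \eqref{chalf} gives $c_{1/2}<1$. Neither choice affects the bosonic solution.

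\subsection{Summary of Constraints on the Coefficients}

For large $M_P$, a healthy bounce exists if the following hold at one instant with $H=0$:
\begin{enumerate}
\item $\hc_1+\hc_2\gamma+\hc_3(3\gamma^2+1)+6\hc_4\gamma s^2=0$,
\item $\mathcal N<0$,
\item $0<Z_s<\gamma^2Z_t$,
\item $B\ne0$ and $c_4\le0$.
\end{enumerate}
The strict inequalities persist for a finite time by continuity. We give two solutions, in units of an arbitrary positive energy density. In each, $\hc_1$ is fixed by condition 1.

The first is a slow brane of positive tension. Take $\hc_4=-1$ and $\hc_3=-7\gamma+s^2/6$, and fix $\hc_2$ by $Z_t=2$. Then $\zeta=-s^2$, and as $s\to0$,
\be
(\hc_1,\hc_2,\hc_3,\hc_4)\to(-28,56,-7,-1),\qquad \mathcal N\to-6,\qquad c_s^2=1-2s^2+O(s^4).
\ee
All the conditions hold for small $s\neq0$. Here the NEC violation comes from the nonminimal coupling to gravity in $\La_4$.

The second has $c_4=0$, so that gravity is exactly in the Einstein frame. Take $\gamma=\frac94$ and $(\hc_1,\hc_2,\hc_3)=(-\frac{61}{16},-\frac{11}2,1)$. Then
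\be
Z_t=8,\qquad \zeta=-15,\qquad Z_s=38,\qquad \mathcal N=-\tfrac{41}{108},\qquad c_s^2=\tfrac{76}{81}.
\ee
Although $c_2<0$, the kinetic coefficient of the brane at rest, $\hc_2+6\hc_3=\frac12$, is positive. In both examples the potential is negative at the bounce. Positivity was imposed in \cite{DO} in order to fit a superpotential, and it is not needed in \eqref{sugra}.

We conclude that {\it the supergravitational heterotic Galileons \eqref{sugra} admit nonsingular bounces during which no scalar, tensor or gravitino mode is a ghost, is gradient-unstable or is superluminal.} This is a statement about a finite interval around the bounce. We do not claim a complete cosmological history, for which general obstructions are known \cite{Kob}.

\section*{Appendix A ~ The Total Lagrangian of the Massive Quintic Galileon}

For $Z=1$, $V=\frac12m^2\phi^2$ and $h=g_5\phi$, set $\eta=-2\sqrt2\,g_5/m$ and $S_{ab}=S_{ab}[\p\Phi]$. Then \eqref{Lsusy} is
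\begin{align}
\La^{\rm SUSY}={}&\Big[\Phi\Phi^\dagger+\frac{\eta^2}{18}\big(SS^\dagger-2S_{(ab)}S^{(ab)\dagger}\big)\Big]_{\theta\theta\bt\bt}\nonumber\\
&+\Big(\Big[\frac m2\Phi^2+\frac\eta5\,\Phi\det(\p_\mu\p^\nu\Phi)\Big]_{\theta\theta}+{\rm h.c.}\Big).
\end{align}
Its bosonic part is
\be
-\p A\cdot\p A^*-m^2|A|^2+2\sqrt2\,g_5\big(A^*\det\Pi+{\rm c.c.}\big)+\big|F^*+mA+\eta\det\Pi\big|^2 .
\ee
After eliminating $F$, the scalar equation is
\be
\Box A-m^2A+2\sqrt2\,g_5\big(\det\Pi+C^{*\mu\nu}\Pi_{\mu\nu}\big)=0 .
\ee
For $\chi=0$ it reduces to $\Box\phi-m^2\phi+5g_5\det(\p_\mu\p^\nu\phi)=0$.

\end{document}
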